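# Hyperbolic cone-manifolds with large cone angles: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Souto proved that every closed orientable 3-manifold carries a hyperbolic cone-manifold structure with any prescribed cone angle in (0, 2π). We give an elementary proof. The geometry comes from a trapezoid circumscribed about a circle, and the deformation argument is the implicit function theorem applied to Thurston's gluing equations.

## 1. Introduction

Let $\mathbb H^3(\alpha)$ be the space obtained from a hyperbolic wedge of angle $\alpha$ by identifying its two faces by a rotation. A *hyperbolic cone-manifold structure with cone angle* $\alpha$ on a closed 3-manifold is a metric modelled on $\mathbb H^3(\alpha)$ along a link, the singular locus, and on $\mathbb H^3$ elsewhere.

**Theorem** (Souto [14]). *Let $M$ be a closed orientable 3-manifold. For every $\alpha\in(0,2\pi)$ there is a hyperbolic cone-manifold structure on $M$ with cone angle $\alpha$.*

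**Previous work.** The theorem answered a question of Boileau. Otal had treated doubles of convex cocompact manifolds, by doubling a convex core bent along a curve (see [14]). The only earlier proof of the general case that I know is Souto's. He constructs a cusped cone-manifold with arbitrarily long Dehn fillings homeomorphic to $M$. His proof rests on four substantial theorems:

- Kerckhoff's theorem that the Masur domain has full measure [10];
- Thurston's hyperbolization theorem for Haken manifolds;
- the Bonahon–Otal existence and uniqueness theorem for bending laminations [3];
- the Hodgson–Kerckhoff deformation theory of cone-manifolds [9] (see also [4]).

**What is new.** The proof below uses none of these, and no other existence theorem for hyperbolic metrics. Beyond elementary topology and calculus, it quotes only the Lickorish–Wallace surgery theorem, Alexander's braid theorem, and the textbook description of how ideal tetrahedra are glued and completed.

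The new step is to confine each singular curve to one standard piece, which we call a *pillow*. A pillow is made of sixteen ideal tetrahedra whose dihedral angles are explicit affine functions of $\alpha$. Its boundary does not depend on $\alpha$, so there is no matching problem when it is glued to other pieces. Since the tetrahedra are nondegenerate, the Dehn filling step reduces to a computation of signed areas.

**Credit.** The idea of recovering $M$ by twisting along annuli is Souto's, and the pillow is an explicit version of Otal's doubling. Lemma 1 is due to Choi [6] (see also [5]) and builds on Neumann and Zagier [12]. Lemma 2 is a form of the universality of fundamental shadow links, due to Costantino and D. Thurston [7], and we obtain it by Agol's construction [1]. Both lemmas are proved here in full.

We may assume throughout that $M$ is connected and oriented.

## 2. Gluing equations

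### Standard facts

The material of this subsection is in [15, Ch. 4] and [13, Chs. 4 and 6].

Let $X$ be a compact oriented 3-manifold bounded by $r$ tori, with an ideal triangulation by $N$ tetrahedra. The vertex links triangulate $\partial X$. Give each tetrahedron a shape $z$ with $\operatorname{Im}z>0$. Its four boundary triangles then have corner parameters
$$z,\qquad \frac1{1-z},\qquad \frac{z-1}{z}$$
in counterclockwise order. We take logarithms with imaginary part in $(0,\pi)$, so the three logarithms sum to $\pi i$.

For an edge $e$, let $E_e$ be the sum of the logarithms of the parameters around $e$. A *solution* is a choice of shapes with $E_e=2\pi i$ for all $e$. Equivalently, the tetrahedra fit together to give a hyperbolic metric, possibly incomplete, on the interior of $X$.

For an oriented essential simple normal curve $\gamma\subset\partial X$, let $H(\gamma)$ be the sum of the logarithms at the corners that $\gamma$ cuts off on its left, minus the sum for those on its right. This records how the side being crossed is scaled and turned as the triangles along $\gamma$ are laid out in the plane. At a solution, $H$ defines a homomorphism $H_1(T;\mathbb Z)\to\mathbb C$ for each boundary torus $T$.

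**Completion.** *Suppose that at some solution each boundary torus $T$ has a primitive class $\gamma_T$ with $H(\gamma_T)=i\alpha_T$, where $\alpha_T>0$. Then the metric completion is the Dehn filling of $X$ along the $\gamma_T$, and it has cone angle $\alpha_T$ along the core of the corresponding solid torus. It is nonsingular there if $\alpha_T=2\pi$.*

This is a local fact about each end, and the solution need not be near a complete one. Indeed, the triangles make $T$ a complex torus $\mathbb C/\Lambda$ with a developing map $f$. The holomorphic function $f''/f'$ is $\Lambda$-periodic, hence a constant $\kappa$, and $H(\gamma)=\kappa\gamma$ for $\gamma\in\Lambda$. As $\kappa\ne0$, we can normalize $f(w)=e^{\kappa w}$. So the end develops onto a tube about the geodesic $0\infty$ with that geodesic removed, and $\gamma$ acts as the screw motion of complex length $H(\gamma)$.

### Deforming a solution

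**Lemma 1.** *Choose an oriented essential simple closed curve $\gamma_T$ on each boundary torus $T$. Near any solution, the solutions form a complex manifold on which the $r$ functions $H(\gamma_T)$ are coordinates.*

*Proof.* We first count equations, as in [8, §3]. A triangulated torus has twice as many triangles as vertices. Hence $X$ has $N$ edges, and for each $T$ we have the identity
$$\sum_e m_{T,e}\,(E_e-2\pi i)=0,$$
where $m_{T,e}$ is the number of ends of $e$ on $T$. These $r$ relations are independent. For if $\sum_T x_Tm_{T,e}=0$ for all $e$, then the coefficients $x_T$ at the two ends of any edge sum to zero, and going around a triangular face shows that they vanish.

The solutions are therefore cut out by $N-r$ of the functions $E_e$. Together with the $H(\gamma_T)$, these are $N$ holomorphic functions of $N$ shapes. By the inverse function theorem it suffices to show that a tangent vector $\dot z$ is zero if all $\dot E_e$ and all $\dot H(\gamma_T)$ vanish.

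Join the midpoints of the sides of every boundary triangle. The new segments cut $\partial X$ into central triangles and one polygon around each vertex. Each segment cuts off a corner. Orient it with that corner on its left, and label it by the derivative of the logarithm of the corner parameter.

The labels sum to zero around every cell. So on the universal cover of each torus $T$ they are the edge vectors of a piecewise linear map to $\mathbb C$, equivariant under translations. The total signed area of the images of the cells of $T$ is the determinant of the two translations given by an oriented basis of $H_1(T)$. This determinant is zero, because $\gamma_T$ gives the translation $\dot H(\gamma_T)=0$.

Now add the signed areas over all of $\partial X$. The polygons at the two ends of an edge of $X$ have the same edge vectors in opposite cyclic orders, so their signed areas cancel. A tetrahedron of shape $z$ contributes four central triangles, each of signed area
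$$\frac12\operatorname{Im}\left(\overline{\Big(\frac{\dot z}{z}\Big)}\,\frac{\dot z}{1-z}\right)=\frac{|\dot z|^2\operatorname{Im}z}{2\,|z(1-z)|^2}.$$
These numbers are nonnegative and sum to zero. Hence every $\dot z$ is zero. ∎

## 3. Blocks and pillows

Let $\Sigma$ be a four-holed sphere, and let $a,b\subset\Sigma$ be essential simple closed curves with geometric intersection number two. A **block** is $D=\Sigma\times[0,1]$ with six marked annuli in its boundary:

- the four components of $\partial\Sigma\times[0,1]$;
- a *bottom* annulus around $a\times\{0\}$;
- a *top* annulus around $b\times\{1\}$.

The rest of $\partial D$ consists of two bottom and two top pairs of pants.

Equivalently, colour the faces of an octahedron black and white alternately, truncate its vertices, and double it along the black faces. The six vertex squares double to the annuli, and the four white faces double to the pants. To compare the two descriptions, write $\Sigma$ as the double of an octagon $\Omega$ along four alternate sides. The curves $a$ and $b$ are the doubles of the two arcs joining opposite sides among these four, and $\Omega\times[0,1]$ is the truncated octahedron.

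The colour-preserving symmetries of the octahedron act transitively on its vertices. Thus *any annulus of a block can be regarded as the bottom one*.

A **pillow** is the double of a block along its two top pants. It is $\Sigma\times[0,2]$ with a tubular neighbourhood of $b\times\{1\}$ removed. Besides this *inner torus*, its boundary consists of four pants and six annuli, two of which surround $a\times\{0\}$ and $a\times\{2\}$.

A manifold is *assembled* from finitely many blocks and pillows if it is obtained by gluing all their pants in pairs. The annuli then join up to form boundary tori. On each such torus, $\lambda$ denotes the core curve of the annuli.

**Lemma 2.** *There is a link $J_0\subset M$ whose exterior is assembled from blocks, such that on each boundary torus the meridian $\mu$ and the curve $\lambda$ form a homology basis.*

*Proof.* The manifold $M$ is obtained by integer surgery on a link in $S^3$ [11, 16]. This link is the closure of a braid $\phi$ [2], which we may take to have $m\ge3$ strands. Remove from $M$ neighbourhoods of the surgery cores and of the braid axis. What remains is the mapping torus of $\phi$ acting on a disc $S$ with $m$ holes. As the surgery is integral, the meridian of each removed solid torus forms a basis with a component of $\partial S$.

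A *move* on a pants decomposition of $S$ replaces one curve by a curve meeting it twice, inside the four-holed sphere formed by the two adjacent pants. Put the holes in a row. The decompositions by round circles around consecutive holes correspond to the bracketings of $m$ letters, and any two are connected by the moves $(xy)z\leftrightarrow x(yz)$. Each standard generator of the braid group fixes one of these decompositions, so it preserves the class of all decompositions connected to them by moves.

Consequently there is a sequence of moves from a round decomposition $P$ to $\phi(P)$. By adding moves that are immediately undone, we arrange that every curve of $P$ is replaced at some stage.

Thicken the curves of the decompositions, and those of $\partial S$, to annuli. Run through the sequence while going once around the mapping torus, performing the moves in short disjoint time intervals. Each move occupies a block, namely its four-holed sphere times its time interval. The rest of the mapping torus consists of a boundary collar, products (annulus) × (interval), and products (pants) × (interval). None of these products closes up around the mapping torus, because every curve gets replaced.

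Remove the boundary collar and the solid tori (annulus) × (interval). We are left with a link exterior in $M$ that consists of blocks joined along thickened pants. The meridian of each solid torus (annulus) × (interval) meets $\lambda$ once. ∎

**Lemma 3.** *There are disjoint links $J,K\subset M$ with the following properties.*

1. *The exterior $X$ of $J\cup K$ is assembled from blocks and pillows. The components of $K$ are the curves $b\times\{1\}$ removed from the pillows.*
2. *On each torus of $J$, the curves $\mu,\lambda$ form a homology basis. They can be oriented so that, for every integer $n$, filling the tori of $J$ along $\mu+n\lambda$ and the tori of $K$ along their meridians gives a manifold homeomorphic to $M$.*

*Proof.* Stack a block $\Sigma\times[2,3]$ on a pillow, gluing along the two pants in $\Sigma\times\{2\}$ but not along the annulus between them. The result is the block $\Sigma\times[0,3]$ with the curves $b\times\{1\}$ and $a\times\{2\}$ drilled out.

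Read in reverse, this says that drilling two curves out of a block splits it into a pillow and a smaller block. The bottom annulus of the smaller block lies on the new torus around $a\times\{2\}$, whose meridian meets $\lambda$ once. Its other five annuli lie in the corresponding annuli of the original block.

Start with the link $J_0$ of Lemma 2. For each torus $T$ of $J_0$ in turn, choose a block with an annulus on $T$, regard that annulus as the bottom one, and split the block as above. Earlier pillows are not affected, and each torus not yet treated still meets a block. Let $K$ consist of the curves $b\times\{1\}$, and let $J$ consist of $J_0$ and the curves $a\times\{2\}$. This gives (1).

Fill the tori of $K$ along their meridians. We obtain the exterior $Y$ of $J$, in which each pillow has become $\Sigma\times[0,2]$. The annuli $a\times[0,2]$, one for each pillow, are disjoint and properly embedded in $Y$. Every torus of $\partial Y$ contains exactly one of their boundary circles, and that circle is $\lambda$.

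Twisting once along each of these annuli gives a homeomorphism $h$ of $Y$ that restricts to a Dehn twist about $\lambda$ on every boundary torus. Orient each $\lambda$ so that $h(\mu)=\mu+\lambda$. Then $h^n$ extends to a homeomorphism from $M$ to the filling of $Y$ along the curves $\mu+n\lambda$. ∎

## 4. The geometry of a pillow

Cut each octahedron into four tetrahedra around the diagonal joining its bottom and top vertices. We now realize these as hyperbolic ideal tetrahedra, so that the annuli and the inner torus become vertex links. Each pair of pants then consists of two ideal triangles. Call it *standard* if it is the double of an ideal triangle, that is, if there is no shear along any of its three edges.

**Lemma 4.** *Let $0<\alpha<2\pi$. The tetrahedra of a block, and those of a pillow, can be given nondegenerate shapes that define a hyperbolic metric whose boundary consists of four totally geodesic standard pants. In the pillow, the suitably oriented meridian of the inner torus has $H=i\alpha$.*

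*Proof.* For $0\le\theta<\pi$, put
$$\omega_1=\omega_2=\frac{\pi+\theta}4,\qquad \omega_3=\omega_4=\frac{\pi-\theta}4 .$$
With indices modulo 4, we have $\omega_k+\omega_{k+2}=\pi/2$. Let $v_1v_2v_3v_4\subset\mathbb C$ be the isosceles trapezoid circumscribed about the unit circle with angle $2\omega_k$ at $v_k$. Its *bases* $v_1v_2$ and $v_3v_4$ are parallel. Its *legs* $v_2v_3$ and $v_4v_1$ have equal length and make an angle $\theta$. The segment $0v_k$ bisects the angle at $v_k$.

**The octahedron.** The four ideal tetrahedra $[0,\infty,v_k,v_{k+1}]$ form an ideal octahedron $O_\theta$, with bottom vertex $0$ and top vertex $\infty$. Colour black the faces spanned by $\infty$ and a base, or by $0$ and a leg. Colour the others white. Opposite edges of an ideal tetrahedron have equal dihedral angles, so the dihedral angles of $O_\theta$ are as follows.

| edge | $\infty v_k$ | $0v_k$ | $v_kv_{k+1}$ |
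|---|---|---|---|
| angle | $2\omega_k$ | $\omega_{k-1}+\omega_{k+1}=\pi/2$ | $\pi-\omega_k-\omega_{k+1}$ |

Let $\iota$ be the combinatorial symmetry that fixes $0$ and $\infty$ and sends $v_k$ to $v_{k+2}$. It preserves colours. By the table, *the angles at $e$ and $\iota(e)$ sum to $\pi$ for every edge $e$*.

Take two copies of $O_\theta$. Glue each black face $F$ of the first to the face $\iota(F)$ of the second, by the isometry of ideal triangles that acts as $\iota$ on vertices. The result $D_\theta$ is combinatorially a block. All its octahedron edges lie in the boundary and have total angle $\pi$, so the boundary is totally geodesic.

For $\theta=0$ the map $\iota$ is an isometry, and $D_0$ is the double of a regular ideal octahedron along its black faces. All four of its pants are standard. We use $D_0$ as the metric on a block.

**The bottom pants of $D_\theta$ are standard for every $\theta$.** Each consists of the triangle $[0,v_1,v_2]$ in one copy of $O_\theta$ and the triangle $[0,v_3,v_4]$ in the other.

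Choose the same small horosphere about $0$ in both copies. By the table, it meets $O_\theta$ in a rectangle. The two black sides of this rectangle are equal, so the horospheres match under the gluing. The two white sides are also equal, so the two triangles are cut in horocyclic arcs of equal length. Hence there is no shear along the two edges ending at $0$.

The reflection symmetry of the trapezoid commutes with $\iota$, so it induces an isometry of $D_\theta$. This isometry preserves both triangles and reverses their third edge. Its fixed point on that edge is the foot of the perpendicular from the opposite vertex in both triangles. Hence there is no shear along the third edge either.

**The pillow.** Take $\theta=\alpha/2$, and double $D_\theta$ along its two top pants, which are totally geodesic. This gives a metric on the pillow with four standard boundary pants.

The inner torus is tiled by four copies of the link of $\infty$, which is the trapezoid. The white sides of this link are the legs. So the meridian crosses one trapezoid from leg to leg, and then crosses its mirror image from leg to leg. Laid out in the plane, these two trapezoids lie in adjacent sectors of angle $\theta$. Each crossing turns the leg through $\theta$, in the same direction, without changing its length. Thus the meridian has $H=\pm2i\theta=\pm i\alpha$. ∎

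## 5. Proof of the theorem

Take $X$ from Lemma 3, and give its blocks and pillows the metrics of Lemma 4. A homeomorphism between pairs of pants is determined up to isotopy by its effect on the orientation and on the three ends. Each gluing map is therefore isotopic to an isometry of standard pants that takes triangles to triangles. We obtain an ideal triangulation of $X$ together with a solution.

On each torus of $K$, the meridian has $H=i\alpha$. On each torus $T$ of $J$, the curve $\lambda_T$ is a closed horocycle in a totally geodesic standard pair of pants. It develops to a straight line on which its holonomy acts by translation, so $H(\lambda_T)=0$.

Apply Lemma 1 to the meridians of $K$ and the curves $\lambda_T$. Keep the coordinates belonging to $K$ fixed at $i\alpha$. We get a family of solutions parametrized by the numbers $u_T=H(\lambda_T)$, where $u=(u_T)$ ranges over a neighbourhood of $0$. On this family, $g_T(u)=H(\mu_T)$ is holomorphic.

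Consider the equations
$$u_T+t\,\big(g_T(u)-2\pi i\big)=0\qquad\text{for all tori $T$ of $J$.}$$
At $t=0$ they have the solution $u=0$, and their Jacobian with respect to $u$ is the identity. By the implicit function theorem they have a solution for $t=1/n$ whenever the integer $n$ is large. For this solution,
$$H(\mu_T+n\lambda_T)=2\pi i\ \text{ on each torus of }J,\qquad H(\text{meridian})=i\alpha\ \text{ on each torus of }K.$$

The metric completion is the Dehn filling of $X$ along these curves. It is nonsingular along the cores that fill the tori of $J$, and it has cone angle $\alpha$ along the cores that fill the tori of $K$. By Lemma 3 it is homeomorphic to $M$. ∎

**Remark.** The triangulation of $X$ does not depend on $\alpha$, and the volume of an ideal tetrahedron is bounded. So the volumes of these cone-manifolds are bounded in terms of $M$ alone, which recovers the volume bound noted in [14]. As in [14], the singular locus in $M$ may depend on $\alpha$, through $n$. Souto's construction produces a connected singular locus, although his theorem asks only for a link. Here the locus is a link whose number of components does not depend on $\alpha$.
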